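\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newcommand{\OC}{\mathcal{O}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\la}{\lambda}
\newcommand{\bs}{\underline{s}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\len}{\operatorname{length}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Rigidity of categorified Fock spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a highest weight categorification of a higher level Fock space for $\hat{\mathfrak{sl}}_e$, $e\geq 3$, is unique up to strongly equivariant equivalence. The base field and the multicharge are arbitrary, no deformation is assumed, and the categorical action need only exist in a finite range of degrees. For $e=2$ we prove the same for categorifications in which the cyclotomic parameters are generically deformed. Elias and Losev had obtained uniqueness for deformed categorifications with widely separated charges, when $e$ is prime to the characteristic or equal to it. Combined with their Soergel theoretic categories $\OC$, our theorem expresses the decomposition numbers of Webster's diagrammatic Cherednik algebras, for every multicharge and every $e\geq 3$, through $p$-Kazhdan-Lusztig polynomials.
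\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Several highest weight categories of type $A$, with very different origins, categorify the same Fock space. Examples come from Schur algebras, rational Cherednik algebras, affine Lie algebras, weighted KLR algebras and Soergel bimodules. Multiplicities can be computed in some of them and are wanted in the others. So one would like to know that the formal properties they share already determine the category.

The purpose of this paper is to prove that they do. Below we describe the result and outline the argument. The precise statement is Theorem \ref{Thm:main}, and the consequences for decomposition numbers are in Section \ref{S_appl}.

\subsection{What is proved}

The level $\ell$ Fock space for $\hat{\mathfrak{sl}}_e$ has a basis of $\ell$-multipartitions, and a multicharge $\bs\in\Z^\ell$ puts a partial order on this basis. A categorification in degrees $\leq N$ is a highest weight category $\OC=\bigoplus_{n\leq N}\OC(n)$ for this order, with a categorical action that adds and removes boxes on standard objects.

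The main theorem of Elias and Losev \cite[\S 7.5]{EL} identifies $\OC(n)$ with the category of modules over a cyclotomic Schur algebra. In particular it shows that $\OC(n)$ is unique. It has three hypotheses.
\begin{enumerate}
\item The categorification is deformed over $\Bbbk[[z_0,\ldots,z_{\ell-1}]]$, where $\Bbbk$ is the base field.
\item The multicharge is asymptotic: $N\gg s_0-s_1\gg\cdots\gg s_{\ell-2}-s_{\ell-1}\gg n$.
\item The integer $e$ is prime to $\operatorname{char}\Bbbk$ or equal to it.
\end{enumerate}
We prove uniqueness without (2) and (3) for all $e\geq 2$, and without any of the three hypotheses for $e\geq 3$. We only ask that $N$ be large in terms of $e,\bs,n$. Our equivalences commute with the categorical actions.

Along the way we show that the quotient functor to the cyclotomic KLR algebra is always faithful on standardly filtered objects (Theorem \ref{Thm:faith}). This holds for all $e\geq 2$ and all $\bs$.

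\begin{Rem}
One case stays open: $e=2$ and $\ell>1$ with no deformation. We also make no attempt to estimate $N$.
\end{Rem}

\subsection{Rigidity without deformations}

Like all earlier work on this problem, we follow Rouquier \cite{R1} in comparing two categories through their common quotient, the category of modules over the cyclotomic KLR algebra $H(n)$. In Rouquier's method a deformation does two jobs. It improves the faithfulness of the quotient functors, and it identifies the images of the standard objects. We give both jobs to the affine Weyl group $W$.

To a multipartition $\la$ we attach a vector $c(\la)$ in the real span of the roots, refining the usual $c$-function. The differences $c(\mu)-c(\la)$ transform linearly under $W$. It follows that a contravariant form on the Fock space that is triangular for the $c$-function is determined by its value on the vacuum (Lemma \ref{Lem:form}). We apply this to forms given by dimensions of $\Hom$ spaces. This yields faithfulness. It also shows that $\OC(n)$ can be rebuilt from the filtrations that $\OC$ induces on the algebras $H(m)$ (Section \ref{S_techn}).

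It remains to see that two categorifications induce the same filtrations. A discrepancy produces an affine function that is negative somewhere on an alcove. We move the discrepancy from alcove to alcove along a line on which this function does not increase. For $e\geq 3$ the line can be aimed at a wall on which the function must be nonnegative, by induction on the defect. This is a contradiction (Section \ref{S_e3}). For $e=2$ the alcoves are intervals and there is no room to aim, so we use the deformation to reduce to level one (Section \ref{S_e2}).

\subsection{Related work}

Over $\mathbb{C}$, equivalences between particular categorifications of Fock spaces were established by Rouquier-Shan-Varagnolo-Vasserot \cite{RSVV}, Losev \cite{L2} and Webster \cite{W2}. Webster \cite[\S 2.1]{W2} extracts an axiomatic uniqueness theorem valid for every multicharge. It assumes a generically semisimple deformation over $\mathbb{C}[[h,z_1,\ldots,z_\ell]]$, a duality, and faithfulness on standardly filtered objects. Uniqueness without a deformation is known for tensor product categorifications \cite{L1,LW,BLW}; see also \cite{Wan} for a variant used in complex rank. Those results do not cover Fock spaces for $\hat{\mathfrak{sl}}_e$, which are reducible already in level one.

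The idea of testing faithfulness by moving along a $W$-orbit is due to Losev \cite[\S 6]{L2}. It leads to a condition on crystals, verified in special cases in \cite{L2} and for asymptotic multicharges in \cite[\S 7.7]{EL}. Lemma \ref{Lem:form} is a linear version of this idea that works for all multicharges. The description of a $W$-orbit of blocks by alcoves appears in \cite{W3}.

For non-asymptotic multicharges, Bowman-Cox-Hazi \cite{BCH} identify graded decomposition numbers with $p$-Kazhdan-Lusztig polynomials for regular multipartitions with fewer than $e$ columns in total. Corollary \ref{Cor:pKL} is ungraded, but has no restriction on the multipartitions.

\section{Highest weight categorifications of Fock spaces}

\subsection{Fock space}

Fix $e\geq 2$ and $\bs=(s_0,\ldots,s_{\ell-1})\in\Z^\ell$. Let $b$ be the box in row $x$ and column $y$ of the $j$th component of an $\ell$-multipartition. Its \emph{residue} is $\operatorname{res}b=y-x+s_j\in\Z/e\Z$, and its \emph{position} is
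$$\theta(b)=y-x+s_j+j/\ell .$$
Distinct addable boxes of a multipartition have distinct positions. We write $\la\leq\mu$ if there is a bijection from the boxes of $\la$ to those of $\mu$ that preserves residues and does not decrease positions. This is the order of \cite[\S 7.4]{EL}.

Consider the affine Kac-Moody algebra of type $A^{(1)}_{e-1}$, with simple roots $\alpha_i$, null root $\delta$, Weyl group $W$ and simple reflections $\sigma_i$. The Fock space $\Fock$ is the real vector space with the multipartitions $|\la\rangle$ as an orthonormal basis. The operator $f_i$ adds a box of residue $i$ in all possible ways, and $e_i$ is its adjoint. The vector $|\la\rangle$ has degree $|\la|$ and weight $\Lambda-\sum_{b\in\la}\alpha_{\operatorname{res}b}$, where $\Lambda=\sum_j\Lambda_{s_j}$. Let $V\subset\Fock$ be the irreducible submodule generated by $|\varnothing\rangle$. Its orthogonal complement $V^\perp$ is also a submodule.

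Define
$$c(\la)=\sum_{b\in\la}\theta(b)\,\alpha_{\operatorname{res}b}=\sum_i c_i(\la)\alpha_i,\qquad h(\la)=\sum_i c_i(\la).$$
Up to normalization $h$ is the $c$-function of the theory of Cherednik algebras. We write $\la\preceq\mu$ if $\la$ and $\mu$ have the same weight and $c_i(\la)\leq c_i(\mu)$ for all $i$. If $\la<\mu$, then $\la\preceq\mu$ and $h(\la)<h(\mu)$.

\subsection{Highest weight categories}\label{SS_HW}

Let $\R$ be a complete local Noetherian ring with maximal ideal $\m$ and residue field $\Bbbk$. We use highest weight categories over $\R$ in the sense of \cite[\S 4.1]{R1}. We write $\Delta(\la),P(\la),T(\la)$ for the standard, indecomposable projective and indecomposable tilting objects, and $\OC^\Delta$ for the exact category of standardly filtered objects. The \emph{labels} of $B\in\OC^\Delta$ are the $\la$ for which $\Delta(\la)$ occurs in $B$. We need the following standard facts.

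Let $U$ be a coideal. For $B\in\OC^\Delta$ let $B^U$ be the sum of the images of all maps $P(\la)\to B$ with $\la\in U$. Then $B^U$ and $B/B^U$ are standardly filtered, with labels in $U$ and outside $U$ respectively. The functor $B\mapsto B^U$ is exact on $\OC^\Delta$ and commutes with base change. Unions and intersections of coideals correspond to sums and intersections of subobjects. For $t\in\RR$ we write $B^t$ for $B^U$ with $U=\{\la: h(\la)\geq t\}$, and we define $B^{>t}$ similarly.

The kernel of an epimorphism between standardly filtered objects is standardly filtered. The tilting objects are the injective objects of $\OC^\Delta$. Every $B\in\OC^\Delta$ embeds, with standardly filtered cokernel, in a sum of objects $T(\mu)$ in which each $\mu$ is $\leq$ some label of $B$.

\subsection{Definition}

Fix $z_0,\ldots,z_{\ell-1}\in\m$. The \emph{undeformed} case is $\R=\Bbbk$ and $z_j=0$. We use the KLR algebra of the cyclic quiver, with $Q_{i,i+1}(u,v)=u-v$ for $e\geq3$ and $Q_{01}(u,v)=-(u-v)^2$ for $e=2$. Let $H(n)$ be the quotient of the KLR algebra on $n$ strands over $\R$ by the relations
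$$\prod_{j:\,s_j\equiv i_1}(y_1-z_j)\,e(i_1,\ldots,i_n)=0 .$$

Let $N\leq\infty$. A \emph{categorification of $\Fock$ in degrees $\leq N$} consists of the following data.
\begin{itemize}
\item Highest weight categories $\OC(n)$ over $\R$, for $n\leq N$, whose posets are the multipartitions of $n$ with the order $\leq$.
\item Biadjoint $\R$-linear functors $F_i:\OC(n-1)\to\OC(n)$ and $E_i:\OC(n)\to\OC(n-1)$.
\item Endomorphisms of $F=\bigoplus_iF_i$ and $F^2$, the dot and the crossing, satisfying the KLR relations.
\end{itemize}
Put $P_n=F^n\Delta(\varnothing)$. The axioms are:
\begin{itemize}
\item[(C1)] $F_i\Delta(\la)$ and $E_i\Delta(\la)$ are standardly filtered, with multiplicities given by $f_i|\la\rangle$ and $e_i|\la\rangle$.
\item[(C2)] If $b$ lies in component $j$, the dot acts by $z_j$ on the subquotient $\Delta(\la+b)$ of $F\Delta(\la)$.
\item[(C3)] The KLR action induces an isomorphism $H(n)\cong\End(P_n)$.
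\end{itemize}

\begin{Rem}
Axiom (C3) says that $\Delta(\varnothing)$ generates a minimal categorification. For $N=\infty$ it follows from the other axioms by \cite[\S 5]{R2}. For the restricted deformed categorifications of \cite[\S 7.4]{EL} it is the first lemma of \cite[\S 7.5.3]{EL}. So those are categorifications in our sense, with $\R=\Bbbk[[z_0,\ldots,z_{\ell-1}]]$.
\end{Rem}

Comparable multipartitions have equal weights, so $\OC$ is a direct sum of weight subcategories. By (C1) and adjunction, $E_i$ and $F_i$ preserve projective, standardly filtered and tilting objects. In particular $P_n$ is both projective and tilting.

\subsection{The quotient functor}

Consider the quotient functor $\pi=\Hom(P_n,-)$ from $\OC(n)$ to right $H(n)$-modules. We call $M$ \emph{torsion} if $\pi M=0$, and \emph{torsion-free} if it has no nonzero torsion subobject. Let $\PC$ be the additive category of summands of sums of the objects $P_n$. The functor $\pi$ identifies $\PC$ with the category of projective modules. We also write $E_i,F_i$ for $i$-restriction and $i$-induction of $H(n)$-modules.

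\begin{Lem}\label{Lem:quot}
\begin{enumerate}
\item The functors $E_i,F_i$ preserve torsion objects, torsion-free objects and $\PC$.
\item We have $\pi E_i\cong E_i\pi$ and $\pi F_i\cong F_i\pi$, the latter compatibly with dots and crossings.
\item To each $H(n)$-module $X$ of finite length one can attach $v(X)\in V$ so that $v(E_iX)=e_iv(X)$ and $v(F_iX)=f_iv(X)$, and $v(X)\neq0$ if $X\neq 0$.
\end{enumerate}
\end{Lem}

\begin{proof}
An object $M$ of finite length has a class $[M]\in\Fock$, normalized by $[\Bbbk\otimes_\R\Delta(\la)]=|\la\rangle$. By adjunction, the length of $\pi M$ is the sum of the nonnegative numbers $([M],f_{i_n}\cdots f_{i_1}|\varnothing\rangle)$. So $M$ is torsion exactly when $[M]\in V^\perp$, and this condition is preserved by $E_i,F_i$. An arbitrary $M$ is torsion exactly when $M/\m M$ is. The rest of (1) follows by adjunction, since $\PC$ consists of the projectives with no nonzero torsion quotient.

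The first isomorphism in (2) is an adjunction. The natural map $F\pi M\to\pi FM$ respects dots and crossings, and is invertible for $M\in\PC$. By (1), both sides are right exact functors of $\pi M$. So the map is always invertible.

For (3), write $X=\pi M$ and let $v(X)$ be the projection of $[M]$ to $V$.
\end{proof}

In particular, $E_i$ and $F_i$ are exact on $H(n)$-modules, and the adjunctions descend to the quotient.

\subsection{Equivalence theorems}

\subsubsection{Main result}
When two categorifications $\OC^1,\OC^2$ are in play, we distinguish their objects and functors by superscripts.

\begin{Thm}\label{Thm:main}
For all $e,\bs,n$ there is an integer $N_0$ with the following property. Let $\OC^1,\OC^2$ be categorifications of $\Fock$ in degrees $\leq N$, where $N\geq N_0$, with the same $\R$ and $z_j$. Assume that
\begin{itemize}
\item[$(*)$] either $e\geq3$, or $\R$ is a domain and the $z_j$ are pairwise distinct.
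\end{itemize}
Then there is an $\R$-linear equivalence $\Phi:\OC^1(\leq n)\to\OC^2(\leq n)$ with $\Phi\Delta^1(\la)\cong\Delta^2(\la)$ and $\pi^2\Phi\cong\pi^1$. It is strongly equivariant: there are isomorphisms $\Phi F_i\cong F_i\Phi$ compatible with dots and crossings. If $N=\infty$, there is such an equivalence $\OC^1\to\OC^2$.
\end{Thm}

\subsubsection{Technical results}
Let $N_1=N_1(e,\bs,n)$ be the integer constructed in Lemma \ref{Lem:form} below. The next two theorems do not assume $(*)$.

\begin{Thm}\label{Thm:faith}
If $N\geq N_1$, then a tilting object of degree $\leq n$ has no nonzero torsion subobject or quotient. Consequently, in degrees $\leq n$, standardly filtered objects are torsion-free and $\pi$ is fully faithful on tilting objects.
\end{Thm}

A projective $H(m)$-module $Y$ can be written as $\pi^aQ$ with $Q\in\PC^a$, for $a=1,2$. Put $Y^U_a=\pi^a(Q^U)$ and $Y^t_a=\pi^a(Q^t)$. These submodules are functorial in $Y$. For a weight $\omega$ consider the following condition.
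\begin{itemize}
\item[(A$_\omega$)] $Y^t_1=Y^t_2$ for all projective modules $Y$ of weight $\omega$ and all $t\in\RR$.
\end{itemize}
By Krull's intersection theorem, it holds over $\R$ if and only if it holds over every $\R/\m^r$.

\begin{Thm}\label{Thm:techn}
Suppose that $N\geq N_1$ and that {\rm(A$_\omega$)} holds for all $\omega$ of degree $\leq N_1$. Then there is an equivalence $\OC^1(\leq n)\to\OC^2(\leq n)$ with the properties listed in Theorem \ref{Thm:main}.
\end{Thm}

\begin{Prop}\label{Prop:A}
Assume $(*)$. Then {\rm(A$_\omega$)} holds once $N$ exceeds a bound depending only on $e,\bs,\omega$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Apply Proposition \ref{Prop:A} to the finitely many weights of degree $\leq N_1$, and then apply Theorem \ref{Thm:techn}. The proof of that theorem shows that $\pi^1,\pi^2$ identify the tilting objects of each degree with the same full subcategory of $H(m)$-modules, and builds $\Phi$ from this identification. For $N=\infty$ this can be done in all degrees at once.
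\end{proof}

\section{Triangular forms and faithfulness}

\subsection{The Weyl group action}

Let $\sigma_i\la$ be obtained from $\la$ by adding all addable boxes of residue $i$ and removing all removable ones. For the $i$th copy of $\mathfrak{sl}_2$, the space $\Fock$ is a direct sum of tensor powers of the two-dimensional module, each with its monomial basis. So the operator $\dot\sigma_i=\exp(e_i)\exp(-f_i)\exp(e_i)$ sends $|\la\rangle$ to $\pm|\sigma_i\la\rangle$.

\begin{Lem}\label{Lem:c}
If $\la,\mu$ have the same weight, then $c(\sigma_i\mu)-c(\sigma_i\la)=\sigma_i\big(c(\mu)-c(\la)\big)$.
\end{Lem}

\begin{proof}
Let $g$ be a function of the component and the position of a box. We suppress the component in the notation. By induction on $|\la|$,
$$\sum_{b\text{ addable}}g(\theta(b))-\sum_{b\text{ removable}}g(\theta(b))=C+\sum_{b\in\la}\big(g(\theta(b)+1)+g(\theta(b)-1)-2g(\theta(b))\big),$$
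where $C$ does not depend on $\la$. Let $g$ be the position on boxes of residue $i$, and zero on the others. We obtain
$$c_i(\sigma_i\la)=c_{i-1}(\la)+c_{i+1}(\la)-c_i(\la)+C',$$
where $C'$ depends only on the weight of $\la$. The other coordinates of $c$ are unchanged. Subtract the formulas for $\mu$ and $\la$.
\end{proof}

\subsection{Triangular forms}

The \emph{$i$-string} of a weight $\omega$ is the finite set of weights of $\Fock$ in $\omega+\Z\alpha_i$.

\begin{Lem}\label{Lem:form}
For every $n$ there is $N_1\geq n$ with the following property. Let $\kappa$ be a bilinear form on $\Fock(\leq N_1)$ such that
\begin{enumerate}
\item $\kappa(f_iu,u')=\kappa(u,e_iu')$ and $\kappa(u',f_iu)=\kappa(e_iu',u)$ whenever $\deg u<N_1$;
\item $\kappa(\la,\mu)=0$ unless $\la,\mu$ have the same weight and $h(\la)\leq h(\mu)$;
\item $\kappa(\varnothing,\varnothing)=0$.
\end{enumerate}
Then $\kappa$ vanishes on $\Fock(\leq n)$.
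\end{Lem}

\begin{proof}
Let $\la,\mu$ have the same weight and degree $\leq n$, and suppose that $\gamma=c(\mu)-c(\la)$ is not in $\RR\delta$. Then $(\gamma,\beta)\neq0$ for some root $\beta$ of the finite root system. Translation by $k\beta$ sends $\gamma$ to $\gamma-k(\gamma,\beta)\delta$. So there is $w\in W$ such that the sum of the coordinates of $w\gamma$ is negative. Write $w$ as a product of simple reflections, and apply them to $\la$ and $\mu$ in turn. Choose $N_1$ so that all strings met in this way, for the finitely many pairs $(\la,\mu)$, lie in degrees $<N_1$.

By (1), on such a string the adjoint of $\dot\sigma_i$ with respect to $\kappa$ is
$$\exp(f_i)\exp(-e_i)\exp(f_i)=\dot\sigma_i^{-1}.$$
So $\kappa(\la,\mu)=\pm\kappa(w\la,w\mu)$. This is zero by Lemma \ref{Lem:c} and (2). Thus, in degrees $\leq n$,
\begin{equation}\label{eq:delta}
\kappa(\la,\mu)\neq0\quad\Longrightarrow\quad c(\mu)-c(\la)\in\RR\delta .
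\end{equation}

Now suppose that $\kappa$ vanishes in degree $m-1$, where $m\leq n$. For $|\nu|=m-1$ and $|\mu|=m$ we have
$$\sum_b\kappa(\nu+b,\mu)=\kappa(\nu,e_i\mu)=0,$$
where $b$ runs over the addable boxes of $\nu$ of residue $i$. The vectors $c(\nu+b)=c(\nu)+\theta(b)\alpha_i$ are distinct modulo $\RR\delta$. By \eqref{eq:delta} at most one term of the sum is nonzero. So all terms vanish, and $\kappa$ vanishes in degree $m$.
\end{proof}

\begin{Cor}\label{Cor:bifunctor}
Let $\R$ be Artinian and $N\geq N_1$. Suppose that to each projective $A$ and tilting $B$ of the same degree $\leq N_1$ we assign an integer $\kappa(A,B)$, additive in $A$ and in $B$. Assume that
\begin{enumerate}
\item $\kappa(F_iA,B)=\kappa(A,E_iB)$ and $\kappa(E_iA,B)=\kappa(A,F_iB)$;
\item $\kappa(P(\la),T(\mu))=0$ unless $\la,\mu$ have the same weight and $h(\la)\leq h(\mu)$;
\item $\kappa$ vanishes in degree $0$.
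\end{enumerate}
Then $\kappa$ vanishes in degrees $\leq n$.
\end{Cor}

\begin{proof}
Counting standard subquotients identifies both the $P(\la)$ and the $T(\mu)$ with bases of $\Fock(\leq N_1)$. So $\kappa$ is a bilinear form. The vector $|\la\rangle$ is a combination of the $P(\la')$ with $\la'\geq\la$, and $|\mu\rangle$ is a combination of the $T(\mu')$ with $\mu'\leq\mu$. Hence Lemma \ref{Lem:form} applies.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:faith}}

Suppose first that $\R=\Bbbk$. Let $\Gamma B$ be the largest torsion subobject of $B$. By Lemma \ref{Lem:quot}(1), $\Gamma$ commutes with $E_i$ and $F_i$. So $\kappa(A,B)=\dim\Hom(A,\Gamma B)$ satisfies the hypotheses of Corollary \ref{Cor:bifunctor}. Hence $\Gamma B=0$ for tilting $B$ of degree $\leq n$. The same argument applies to the largest torsion quotient.

For general $\R$, a tilting object $T$ is free over $\R$. So $T/\m^rT$ is filtered by copies of $\Bbbk\otimes_\R T$ and is torsion-free. Therefore $T$ is torsion-free. It has no torsion quotient, by Nakayama's lemma.

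Standardly filtered objects embed in tilting ones, so they are torsion-free too. Finally, as for any Serre quotient, $\Hom(M,M')\to\Hom(\pi M,\pi M')$ is bijective when $M$ has no torsion quotient and $M'$ is torsion-free. \qed

\section{Proof of Theorem \ref{Thm:techn}}\label{S_techn}

We may assume that $N=N_1$. Until the last step, $\R$ is Artinian.

\subsection{Stably filtered maps}

By a \emph{word} we mean a composition $G$ of functors $E_i,F_i$ that stays in degrees $\leq N$. Lemma \ref{Lem:quot} identifies $\pi^aG$ with $G\pi^a$. Let $a,b\in\{1,2\}$, and take $A\in\OC^a(m)^\Delta$ and $B\in\OC^b(m)^\Delta$. Let $K(A,B)$ be the $\R$-module of all $H(m)$-linear maps $f:\pi^aA\to\pi^bB$ such that
$$Gf\text{ maps }\pi^a((GA)^t)\text{ into }\pi^b((GB)^t)\quad\text{for all words }G\text{ and all }t\in\RR .$$
These maps have three properties.
\begin{itemize}
\item[(K1)] They are closed under composition and under words. If $a=b$, they include the images of all morphisms $A\to B$.
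\item[(K2)] Let $0\to B_1\to B\to B_2\to0$ be an exact sequence of standardly filtered objects. A map to $\pi B_1$ lies in $K$ if its composition with $\pi B_1\to\pi B$ does. A map from $\pi B_2$ lies in $K$ if its composition with $\pi B\to\pi B_2$ does.
\item[(K3)] The identity map of $H(m)$ lies in $K(P^1_m,P^2_m)$ and in $K(P^2_m,P^1_m)$.
\end{itemize}
The first is clear. The second holds because $B\mapsto(GB)^t$ is exact. The third follows from the conditions (A$_\omega$), since $GH(m)$ is a projective module.

\begin{Lem}\label{Lem:K}
Let $a=b$ and $m\leq n$. If $A$ is projective and $B$ is standardly filtered, then $\pi:\Hom(A,B)\to K(A,B)$ is bijective.
\end{Lem}

\begin{proof}
The map is injective by Theorem \ref{Thm:faith}. For tilting $B$ put
$$\kappa(A,B)=\len K(A,B)-\len\Hom(A,B).$$
We check the hypotheses of Corollary \ref{Cor:bifunctor}. The adjunction isomorphisms in the quotient category are given by applying a functor and composing with the image of a unit or counit. By (K1) they preserve $K$, which gives (1). If $t=h(\la)>h(\mu)$, then $P(\la)^t=P(\la)$ and $T(\mu)^t=0$, which gives (2). Condition (3) is clear. So $\kappa=0$ in degrees $\leq n$, and the lemma holds for tilting $B$.

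In general choose an exact sequence $0\to B\to T\to B'\to0$ in $\OC^\Delta$ with $T$ tilting. An element of $K(A,B)$ comes from a morphism $A\to T$. The composition $A\to B'$ is killed by $\pi$. It is therefore zero, because $B'$ is torsion-free.
\end{proof}

\subsection{Construction of the equivalence}

Fix $m\leq n$. The argument has five steps.

{\it Step 1}. For $B\in\OC^1(m)^\Delta$, the functor $K(-,B)$ on the projectives of $\OC^2(m)$ is represented by an object $\Phi B\in\OC^2(m)$. By (K2), $\Phi$ turns short exact sequences of standardly filtered objects into left exact sequences. By (K3) and Lemma \ref{Lem:K},
$$\pi^2\Phi B=K(P^2_m,B)=K(P^1_m,B)=\pi^1B,\qquad \Phi P^1_m=P^2_m .$$

Distinct labels with the same value of $h$ are incomparable. So
$$(P^a_m)^t/(P^a_m)^{>t}=\bigoplus_{h(\nu)=t}\Delta^a(\nu)^{\oplus d_\nu},$$
where $d_\nu>0$ is the number of standard tableaux of shape $\nu$. By (K2) and (K3), these objects for $a=1,2$ are related by mutually inverse maps in $K$. By Lemma \ref{Lem:K}, $\Phi$ sends the first to the second. Each $\Phi\Delta^1(\nu)$ is nonzero, since its image under $\pi^2$ is nonzero. Counting indecomposable summands, we find that
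$$\Phi\Delta^1(\nu)\cong\Delta^2(\nu')\quad\text{for some }\nu'\text{ with }h(\nu')=h(\nu).$$

{\it Step 2}. We show that $\Phi$ is exact. Left exactness gives
$$\len\Phi B\leq\sum_\nu(B:\Delta^1(\nu))\len\Phi\Delta^1(\nu).$$
Call $B$ \emph{good} if equality holds. Suppose that the middle term of a short exact sequence in $\OC^1(m)^\Delta$ is good. Then so are the outer terms, and $\Phi$ is exact on that sequence.

By Step 1, $P^1_m$ is good. By Theorem \ref{Thm:faith}, a tilting object is a quotient of a sum of copies of $P^1_m$, and the kernel is standardly filtered. So tilting objects are good. By Section \ref{SS_HW}, all standardly filtered objects are good. Thus $\Phi$ is an exact functor $\OC^1(m)^\Delta\to\OC^2(m)^\Delta$.

{\it Step 3}. Exchanging the two categories gives an exact functor $\Psi$ in the other direction, and $\pi^1\Psi\Phi\cong\pi^1$. If $T$ is tilting, then $\Psi\Phi T$ is a standardly filtered quotient of a sum of copies of $P^1_m$. So, like $T$, it has no torsion subobject or quotient. Hence the isomorphism $\pi^1\Psi\Phi T\cong\pi^1T$ lifts uniquely to $\Psi\Phi T\cong T$.

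Using tilting coresolutions we get $\Psi\Phi\cong\operatorname{id}$ on $\OC^1(m)^\Delta$. Likewise $\Phi\Psi\cong\operatorname{id}$. So $\Phi$ is an equivalence of exact categories. In particular it preserves tilting objects.

{\it Step 4}. We show that $\nu'=\nu$, by induction on $m$. Since $\pi^2$ is fully faithful on tilting objects, we have $\Phi E_iT\cong E_i\Phi T$ for all tilting $T$. So the linear map $|\nu\rangle\mapsto|\nu'\rangle$ commutes with all $e_i$. Let $b$ be a removable box of $\nu$. By induction $\nu-b=\nu'-b'$ for some box $b'$. Since $h(\nu)=h(\nu')$, the boxes $b$ and $b'$ have the same position. Hence they coincide. We conclude that
\begin{equation}\label{eq:tilt}
\pi^1T^1(\la)\cong\pi^2T^2(\la)\quad\text{for all }|\la|\leq n .
\end{equation}

{\it Step 5}. Now let $\R$ be arbitrary. By the above, \eqref{eq:tilt} holds modulo every $\m^r$. The modules of homomorphisms modulo $\m^r$ have finite length, so they form a Mittag-Leffler system. Hence some isomorphism modulo $\m$ lifts to a homomorphism over $\R$. Both modules are free over $\R$, so the lift is invertible. Thus \eqref{eq:tilt} holds over $\R$.

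By Theorem \ref{Thm:faith}, $\pi^1$ and $\pi^2$ now identify the two categories of tilting objects with the same full subcategory of $H(m)$-modules. The resulting equivalence preserves labels. It is strongly equivariant by Lemma \ref{Lem:quot}(2). By Ringel duality it extends to an equivalence of highest weight categories $\OC^1(\leq n)\to\OC^2(\leq n)$.

A morphism between exact functors that is given on tilting objects extends uniquely to standardly filtered objects, by tilting coresolutions, and then to all objects, by projective presentations. So the compatibilities with $\pi^a$ and $F_i$ extend as well. \qed

\section{Checking (A$_\omega$) for $e\geq3$}\label{S_e3}

We may assume that $\R$ is Artinian. To make an induction work we prove a stronger statement.
\begin{itemize}
\item[(A$^+_\omega$)] $Y^U_1=Y^U_2$ for all projective modules $Y$ of weight $\omega$ and all coideals $U$ for $\preceq$.
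\end{itemize}

\subsection{Admissible maps}

Let $\{a,b\}=\{1,2\}$, and take $A\in\OC^a$ and $B\in\OC^b$. A module map $\pi^aA\to\pi^bB$ is \emph{admissible} if it factors as
$$\pi^aA\to\pi^aQ\to\pi^bQ'\to\pi^bB,$$
where $Q\in\PC^a$, $Q'\in\PC^b$, and the outer arrows come from morphisms in $\OC^a$ and $\OC^b$. Admissibility is preserved by $E_i,F_i$ and by passing to direct summands of $A$ and $B$. A \emph{map of type $(\la,\mu)$} is a nonzero admissible map in which $A$ is a sum of copies of $P^a(\la)$ and $B$ is a sum of copies of $T^b(\mu)$.

\begin{Lem}\label{Lem:type}
Condition {\rm(A$^+_\omega$)} holds if and only if $\la\preceq\mu$ for every map of type $(\la,\mu)$ in weight $\omega$.
\end{Lem}

\begin{proof}
Assume (A$^+_\omega$), and let $U=\{\nu:\nu\succeq\la\}$. A morphism $P^a(\la)\to Q$ lands in $Q^U$, and the middle arrow takes $\pi^a(Q^U)$ into $\pi^b((Q')^U)$. If $\mu\notin U$, then every morphism $Q'\to T^b(\mu)$ kills $(Q')^U$. So there is no map of type $(\la,\mu)$.

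Conversely, let $Y=\pi^aQ=\pi^bQ'$. The object $Q^U$ is covered by the $P^a(\la)$ with $\la\in U$. The object $Q'/(Q')^U$ embeds in a sum of the $T^b(\mu)$ with $\mu\notin U$. By assumption all the resulting admissible maps vanish. So $Y^U_a\subset Y^U_b$.
\end{proof}

\subsection{Crossing a wall}

Let $\alpha$ be a real root and $v$ a vector of weight $\omega$. We say that $v$ is \emph{$\alpha$-extremal} if it is killed by one of the root vectors $e_{\pm\alpha}$. If $(\omega,\alpha)\geq0$, this is equivalent to $e_\alpha v=0$.

The \emph{defect} of a weight $\omega$ of $\Fock$ is the nonnegative integer $\frac12\big((\Lambda,\Lambda)-(\omega,\omega)\big)$. Passing from $\omega$ to $\omega+\alpha$ lowers it by $(\omega,\alpha)+1$.

\begin{Lem}\label{Lem:wall}
Let $\varphi$ be a map of type $(\la,\mu)$ in weight $\omega$, with image $X$, and put $\gamma=c(\mu)-c(\la)$. Assume that the $i$-string of $\omega$ lies in degrees $<N$.
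\begin{enumerate}
\item Suppose that $v(X)$ is $\alpha_i$-extremal. Then there is a map of some type $(\la^+,\mu^+)$ in weight $\sigma_i\omega$, with image $X^+$, such that $v(X^+)$ is a nonzero multiple of $\dot\sigma_iv(X)$ and
$$c(\mu^+)-c(\la^+)=\sigma_i\gamma-t\alpha_i\quad\text{for some }t\geq0 .$$
\item Suppose that $v(X)$ is not $\alpha_i$-extremal, and that {\rm(A$^+$)} holds for the weights of smaller defect in the $i$-string. Then $c_k(\la)\leq c_k(\mu)$ for all $k\neq i$.
\end{enumerate}
\end{Lem}

\begin{proof}
We assume that $d=(\omega,\alpha_i)\geq0$. For $d<0$ exchange the roles of $E_i$ and $F_i$.

We start with (2). Here $E_i\varphi\neq0$, so it has a component of some type $(\la_1,\mu_1)$. The weight $\omega+\alpha_i$ has smaller defect, so $\la_1\preceq\mu_1$ by Lemma \ref{Lem:type}. The multipartition $\la_1$ is a label of $E_iP^a(\la)$. So it is obtained by removing a box of residue $i$ from some $\la'\geq\la$. Similarly, $\mu_1$ is obtained from some $\mu'\leq\mu$. For $k\neq i$ we get
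$$c_k(\la)\leq c_k(\la_1)\leq c_k(\mu_1)\leq c_k(\mu).$$

For (1) we use the decategorified form of the extremal equivalences of \cite{CR}. Let $B(\nu)$ stand either for the objects $P^a(\nu)$ or for the objects $T^b(\nu)$. Let $u_\nu\in\Fock$ be the basis dual to their classes. Then $u_\nu$ equals $|\nu\rangle$ plus lower terms in the projective case, and $|\nu\rangle$ plus higher terms in the tilting case.

Because of the nilHecke action, $E_i^r$ and $F_i^r$ are sums of $r!$ copies of divided power functors. Taking transposes, we see that $e_i^{(r)}$ and $f_i^{(r)}$ have nonnegative integer matrices in the basis $u_\nu$. Let $S$ be the set of $\nu$ of weight $\omega$ with $e_iu_\nu=0$. Let $S^+$ be the set of $\nu$ of weight $\sigma_i\omega$ with $f_iu_\nu=0$.

For $\nu\in S$ the vector $f_i^{(d)}u_\nu$ is killed by $f_i$. By positivity it involves only basis vectors indexed by $S^+$. The same holds for $e_i^{(d)}$ in the other direction. The two resulting matrices are mutually inverse and have nonnegative integer entries, so they are permutation matrices. Thus there is a bijection $S\to S^+$, $\nu\mapsto\nu^+$, with
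$$u_{\nu^+}=f_i^{(d)}u_\nu=\pm\dot\sigma_iu_\nu,\qquad e_i^{(d)}u_{\nu^+}=u_\nu .$$
Compare supports in the standard basis. In the projective case we get $\sigma_i\nu\leq\nu^+$ and $\sigma_i\nu^+\leq\nu$. Since $\sigma_i$ does not change $c_k$ for $k\neq i$, this gives
\begin{equation}\label{eq:plus}
c(\nu^+)\in c(\sigma_i\nu)+\RR_{\geq0}\,\alpha_i .
\end{equation}
In the tilting case the inequalities are reversed, and \eqref{eq:plus} holds with $\RR_{\leq0}$.

Put $X^+=F_i^dX$, the image of $F_i^d\varphi$. Then $v(X^+)=\pm d!\,\dot\sigma_iv(X)$, so $X^+\neq0$ and $F_iX^+=0$. Let $\rho\notin S^+$ have weight $\sigma_i\omega$. Then $f_iu_\rho\neq0$, which means that $B(\rho)$ is a summand of some $E_iB(\rho')$. By adjunction there are no nonzero maps between $\pi B(\rho)$ and $X^+$, in either direction.

On the other hand, for $\nu\in S$ the multiplicity of $B(\nu^+)$ in $F_i^dB(\rho)$ is $d!$ if $\rho=\nu$ and zero otherwise. It follows that $\la^+$ and $\mu^+$ are defined, and that the only nonzero component of $F_i^d\varphi$ is a map of type $(\la^+,\mu^+)$. The formula in (1) follows from \eqref{eq:plus} and Lemma \ref{Lem:c}.
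\end{proof}

\subsection{NilHecke weights}

Call a weight of $\Fock$ a \emph{nilHecke weight} if it is $W$-conjugate to some $\Lambda-k\alpha_i$. These are the weights that the alcove argument does not reach. The first step below could be deduced from the uniqueness theorems of \cite{L1,LW}. We give a direct proof that works over any $\R$.

\begin{Lem}\label{Lem:nil}
If $\omega$ is a nilHecke weight, then {\rm(A$^+_\omega$)} holds once $N$ exceeds a bound depending only on $e,\bs,\omega$.
\end{Lem}

\begin{proof}
{\it Step 1}. Let $\omega=\Lambda-k\alpha_i$. Let $b_1,\ldots,b_m$ be the addable boxes of $\varnothing$ of residue $i$, by increasing position. The multipartitions of weight $\omega$ are the $k$-element subsets of these boxes. The weight $\omega$ summand $H_\omega$ of $H(k)$ is a cyclotomic nilHecke algebra. It is a Frobenius $\R$-algebra, and a quotient of the $k!\times k!$ matrices over the symmetric polynomials in the dots. Since $\pi\Delta(\la)$ is free of rank $k!$, it is simple modulo $\m$.

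Let $U_k(t,r)$ consist of the subsets that contain at least $r$ of $b_{t+1},\ldots,b_m$. Every coideal is a union of intersections of these sets. So it suffices to describe $\pi(Q^U)$ without reference to $\OC$, for $Q\in\PC$ and $U=U_k(t,r)$ with $1\leq r\leq\min(k,m-t)$.

Suppose first that $k=r=m-t$. Then $U$ consists of the largest subset $\la$. It is enough to treat $Q=F_i^k\Delta(\varnothing)$, for which $Q^U=\Delta(\la)^{\oplus k!}$. A symmetric polynomial $g$ in the dots commutes with a full matrix algebra acting on $Q^U$, so it acts by a scalar. By (C2), this scalar is the value $g(z_\la)$ of $g$ at the parameters $z_j$ of the boxes of $\la$. So $\pi(Q^U)\subset H_\omega$ lies in the annihilator of the ideal $\mathfrak a$ generated by all $g-g(z_\la)$. This annihilator is $\Hom_\R(H_\omega/\mathfrak a,\R)$. Its length is at most $(k!)^2\len\R$, which is the length of $\pi(Q^U)$. So the two are equal.

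We reduce the other cases to this one. If $k>r$, put $G=E_i$ and $U'=U_{k-1}(t,r)$. If $k=r<m-t$, put $G=F_i$ and $U'=U_{k+1}(t,k+1)$. In both cases, $\la\in U$ if and only if $G\Delta(\la)$ has a label in $U'$. In particular $(GQ)^{U'}=(G(Q^U))^{U'}$. We claim that
$$\pi(Q^U)\text{ is the smallest submodule }Z\subset\pi Q\text{ with }GZ\supset\pi((GQ)^{U'}).$$
It suffices to show the following: if $B\in\OC^\Delta$ has labels in $U$, and $Z\subset\pi B$ satisfies $GZ\supset\pi((GB)^{U'})$, then $Z=\pi B$. By exactness we may take $B=\Delta(\la)$. A proper submodule $Z$ then lies in $\m\,\pi B$, so $GZ\subset\m\,G\pi B$. But $\pi((GB)^{U'})$ is a nonzero direct summand of the $\R$-module $G\pi B$. This proves the claim.

So the statement for $U$ follows from the statement for $U'$. After finitely many such moves we reach $k=r=m-t$.

{\it Step 2}. In general write $\omega=w\omega_0$ with $\omega_0=\Lambda-k\alpha_i$, choosing $w$ and $k$ so that $w$ is as short as possible. Then $w\alpha_i>0$. Take a reduced expression $w=\sigma_{j_p}\cdots\sigma_{j_1}$. Each root $\beta=\sigma_{j_1}\cdots\sigma_{j_{q-1}}\alpha_{j_q}$ is positive and different from $\alpha_i$, so $\omega_0+\beta$ is not a weight of $\Fock$. Hence no multipartition of weight $\sigma_{j_{q-1}}\cdots\sigma_{j_1}\omega_0$ has a removable box of residue $j_q$.

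It follows that a suitable product $G$ of powers of $F_{j_1},\ldots,F_{j_p}$ sends each $\Delta(\la)$ of weight $\omega_0$ to a nonzero sum of copies of $\Delta(w\la)$. By Lemma \ref{Lem:c},
$$c(w\mu)-c(w\la)=(c_i(\mu)-c_i(\la))\,w\alpha_i .$$
So $w$ is an isomorphism for $\preceq$ between the two sets of multipartitions, and $(GQ)^{wU}=G(Q^U)$ for every coideal $U$ for $\preceq$.

Finally, the adjoint $G^*$ is injective on classes of weight $\omega$, so it kills no nonzero object of that weight. Therefore the counit $GG^*Q'\to Q'$ is onto. So every $Q'\in\PC$ of weight $\omega$ is a summand of some $GQ$, and the lemma follows from Step 1.
\end{proof}

\subsection{Walking through the alcoves}

Call two real roots $\alpha,\beta$ \emph{parallel} if $\beta\in\pm\alpha+\Z\delta$. The following lemma is the only place where $e\geq3$ is needed.

\begin{Lem}\label{Lem:two}
Let $e\geq3$, and let $v\in V$ be a nonzero vector whose weight $\omega$ is not a nilHecke weight. Then there are two non-parallel real roots for which $v$ is not extremal.
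\end{Lem}

\begin{proof}
Using $W$, we may assume that $\omega$ is dominant. Since $\omega\neq\Lambda$, we have $e_iv\neq0$ for some $i$. So $v$ is not $\alpha_i$-extremal. If the lemma fails, then $e_\alpha v=0$ for all positive real roots $\alpha$ not parallel to $\alpha_i$.

Let $j\neq i$. Since $e\geq3$, each $(\operatorname{ad}e_i)^re_j$ with $r\geq0$ is either zero or such a root vector. Hence $e_je_i^rv=0$ for all $r$. As $V$ is irreducible, some product of raising operators takes $v$ to a nonzero multiple of $|\varnothing\rangle$. This product must be a power of $e_i$. Then $\omega=\Lambda-k\alpha_i$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:A} for $e\geq3$]
We prove (A$^+_\omega$), with a bound on $N$ depending only on $e,\bs,\omega$, by induction on the defect. By Lemma \ref{Lem:nil} we may assume that $\omega$ is not a nilHecke weight.

Let $\mathbb{A}$ be the affine space of linear functionals on $\bigoplus_i\RR\alpha_i$ that take the value $1$ on $\delta$. Each $\gamma\in\bigoplus_i\RR\alpha_i$ is an affine function on $\mathbb{A}$. The zero sets of the real roots cut $\mathbb{A}$ into alcoves, which are the $W$-translates of $C=\{x:\alpha_i(x)>0\text{ for all }i\}$.

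{\it Step 1}. We choose some segments, independently of the categories. Let $\la\not\preceq\mu$ have weight $\omega$, and put $\gamma=c(\mu)-c(\la)$. Some coordinate of $\gamma$ is negative, so there is $x_0\in C$ with $\gamma(x_0)<0$.

Let $D$ be the set of real roots $\alpha$ such that $(\omega,\alpha)\geq0$ and $\omega+\alpha$ is a weight of $\Fock$. For these roots $(\omega,\alpha)$ is less than the defect of $\omega$. Since $(\omega,\delta)=\ell>0$, the set $D$ is finite.

Let $\alpha,\beta\in D$ be non-parallel. The lines through $x_0$ that meet $\{\alpha=0\}$ and $\{\beta=0\}$ on opposite sides of $x_0$ form a nonempty open set. Choose one that meets no intersection of two root hyperplanes. The function $\gamma$ is non-increasing along this line in at least one of the two directions. This gives a segment $[x_0,x_1]$, with $x_1$ on one of the two hyperplanes, on which $\gamma<0$.

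Make such a choice for all $\la,\mu,\alpha,\beta$. Finitely many alcoves $w^{-1}C$ meet the chosen segments. Take $N$ so large that all strings of the corresponding weights $w\omega$ lie in degrees $<N$, and that (A$^+$) holds for the weights of smaller defect in these strings.

{\it Step 2}. Suppose that (A$^+_\omega$) fails. By Lemma \ref{Lem:type} there is a map of type $(\la,\mu)$ with $\la\not\preceq\mu$. Let $X$ be its image, and put $v=v(X)$. By Lemma \ref{Lem:two}, $v$ fails to be extremal for two non-parallel roots. After changing signs, they lie in $D$. We walk along the corresponding segment $[x_0,x_1]$. Let $x$ be the first point that lies on the hyperplane of a root for which $v$ is not extremal.

We claim that for each alcove $w^{-1}C$ that we pass through before $x$, there is a map of some type $(\la_w,\mu_w)$ in weight $w\omega$ with the following two properties.
\begin{itemize}
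\item Its image $X_w$ has $v(X_w)$ proportional to $\dot wv$, where $\dot w$ is the product of the $\dot\sigma_i$ for the walls crossed so far.
\item The function $g_w=w^{-1}(c(\mu_w)-c(\la_w))$ is negative on the part of the segment that starts where it enters $w^{-1}C$.
\end{itemize}
For $w=1$ take the original map. Suppose that we cross the hyperplane of $w^{-1}\alpha_i$ from $w^{-1}C$ to $(\sigma_iw)^{-1}C$. Then $v$ is $w^{-1}\alpha_i$-extremal, so $v(X_w)$ is $\alpha_i$-extremal. Lemma \ref{Lem:wall}(1) gives the next map, and
$$g_{\sigma_iw}=g_w+t\,w^{-1}\alpha_i\quad\text{with }t\geq0 .$$
The function $w^{-1}\alpha_i$ is nonpositive on the rest of the segment. This proves the claim.

Now let $w^{-1}C$ be the alcove through which we reach $x$, and let $x$ lie on the hyperplane of $w^{-1}\alpha_i$. Then $v(X_w)$ is not $\alpha_i$-extremal. By Lemma \ref{Lem:wall}(2),
$$g_w(x)=\sum_{k\neq i}\big(c_k(\mu_w)-c_k(\la_w)\big)\,(w^{-1}\alpha_k)(x)\geq0 .$$
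This contradicts the claim.
\end{proof}

\section{The case $e=2$}\label{S_e2}

Here we finish the proof of Proposition \ref{Prop:A}. By $(*)$, $\R$ is a domain and the $z_j$ are distinct. Each $Y^t_a$ is a direct summand of the $\R$-module $Y$, so it is determined by its span over the fraction field $\K$. From now on we extend scalars to $\K$. We describe the filtration without reference to $\OC$.

\subsection{Level one}\label{SS_level1}

Let $\ell=1$. The KLR relations are invariant under shifting all dots by $z_0$. So by \cite{BK}, $H=H(n)$ is the Hecke algebra of $S_n$ with $q=-1$, compatibly with the inclusions $H(n-1)\subset H(n)$. In characteristic $2$ this is the group algebra. Put $x_\la=\sum_{w\in S_\la}T_w$. We use two classical facts.
\begin{itemize}
\item If $U$ is a coideal for the dominance order, then the two-sided ideal generated by the $x_\la$, $\la\in U$, has dimension $\sum_{\la\in U}d_\la^2$, see \cite{Mu}.
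\item We have $x_\mu Hx_\la=0$ unless $\la$ is dominated by the transpose of $\mu$, see \cite[\S 4]{DJ}. Here we use that symmetrizers and antisymmetrizers coincide for $q=-1$.
\end{itemize}

The relation $\la\leq\mu$ implies dominance. So each dominance coideal $U$ gives a two-sided ideal $J^U=\Hom(P_n,P_n^U)\subset H$, of dimension $\sum_{\la\in U}d_\la^2$.

Let $U_k$ be the set of partitions with at most $k$ rows. We claim that $x_\la\in J^{U_k}$ for $\la\in U_k$. We may assume that $k<n$. Put $\mu=(k+1,1^{n-k-1})$ and $B=F^{n-k-1}\Delta((1^{k+1}))$. The algebra $H(k+1)$ has only one module of dimension one, so $\pi B\cong x_\mu H$. No label of $B$ lies in $U_k$, so $J^{U_k}$ kills $\pi B$. Hence $J^{U_k}$ lies in the right annihilator of $Hx_\mu H$. Since $H$ is a Frobenius algebra, this annihilator has dimension
$$n!-\sum_{\nu_1>k}d_\nu^2=\sum_{\nu\in U_k}d_\nu^2 .$$
So it equals $J^{U_k}$. The claim now follows from the second fact above.

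Let $\la$ be any partition of $n$, fix $k$, and put $r=\la_1+\cdots+\la_k$. By the claim, $x_{(\la_1,\ldots,\la_k)}$ maps $P_r$ into $P_r^{U_k}$. Apply $F^{n-r}$. Since $x_\la$ is a multiple of $x_{(\la_1,\ldots,\la_k)}$, it lies in $J^U$ for $U=\{\nu:\nu_1+\cdots+\nu_k\geq r\}$. Intersecting over $k$, we get $x_\la\in J^U$ for every dominance coideal $U$ containing $\la$. By dimension, $J^U$ is generated by the $x_\la$ with $\la\in U$. The sets $\{h\geq t\}$ are dominance coideals, so this proves (A$_\omega$).

\subsection{Higher level}

Decompose $F=\bigoplus_jF_{(j)}$ into the generalized eigenspaces of the dot. By (C2), $F_{(j)}$ adds boxes to component $j$. We use the KLR form of the Morita theorem of Dipper and Mathas \cite{DM}, as in \cite[\S 7.2]{EL}. Since $z_j-z_{j'}$ is invertible for $j\neq j'$, the usual intertwiners give isomorphisms $F_{(j)}F_{(j')}\cong F_{(j')}F_{(j)}$. So $P_n$ is a sum of copies of the objects
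$$Q=F_{(0)}^{n_0}\cdots F_{(\ell-1)}^{n_{\ell-1}}\Delta(\varnothing).$$
There are no nonzero maps between these objects for different tuples $(n_j)$. Moreover $\End(Q)=\bigotimes_jH_j$, where $H_j=\End(F_{(j)}^{n_j}\Delta(\varnothing))$ is a level one algebra. This decomposition is compatible with reordering the factors.

Let $J_j^t\subset H_j$ consist of the maps with image in $(F_{(j)}^{n_j}\Delta(\varnothing))^t$. The argument of Section \ref{SS_level1}, with $F_{(j)}$ in place of $F$, shows that $J^t_j$ does not depend on $\OC$. So it suffices to prove that
\begin{equation}\label{eq:tensor}
\Hom(Q,Q^t)=\sum_{t_0+\cdots+t_{\ell-1}\geq t}\ \bigotimes_jJ_j^{t_j}.
\end{equation}
Both sides have dimension $\sum_\la\prod_jd_{\la^{(j)}}^2$, where the sum is over $\la$ with $|\la^{(j)}|=n_j$ and $h(\la)\geq t$. So we only need to show that the right side lies in the left.

Fix $(t_j)$. Reorder the factors of $Q$ so that $F_{(j)}^{n_j}$ is applied first, and apply the remaining functors to $(F_{(j)}^{n_j}\Delta(\varnothing))^{t_j}$. This gives a standardly filtered subobject $Q_j\subset Q$ with standardly filtered quotient. In every label of $Q_j$, the positions of the boxes in component $j$ add up to at least $t_j$. Each element of $\bigotimes_jJ_j^{t_j}$ has image in $Z=\bigcap_jQ_j$.

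Suppose that $Z\neq0$, and let $t'$ be maximal with $Z\subset Q^{t'}$. Then $Z$ has a nonzero projection to some isotypic summand $\Delta(\nu)^{\oplus r}$ of $Q^{t'}/Q^{>t'}$. Since $Z\subset Q_j\cap Q^{t'}=Q_j^{t'}$, the multipartition $\nu$ is a label of every $Q_j$. So $t'=h(\nu)\geq\sum_jt_j$. This proves \eqref{eq:tensor}, and completes the proofs of Proposition \ref{Prop:A} and Theorem \ref{Thm:main}. \qed

\section{Application to decomposition numbers}\label{S_appl}

\subsection{Diagrammatic Cherednik algebras}

Let $T^{\bs}(n)$ be Webster's diagrammatic Cherednik algebra over a field $\Bbbk$, for the weighting whose order on boxes is the one given by $\theta$. We quote the following from \cite{W1,W2}; see also \cite{Bo} for the cellular structure over arbitrary fields. The category $T^{\bs}(n)\operatorname{-mod}$ is highest weight for $\leq$. The sum of these categories carries a categorical action, which adds and removes boxes on standard objects. In other words, it is an undeformed categorification of $\Fock$ with $N=\infty$. Theorem \ref{Thm:main} now gives the following.

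\begin{Cor}\label{Cor:model}
Let $e\geq3$, and let $\OC$ be a categorification of $\Fock$ over a field $\Bbbk$ in degrees $\leq N$, with $N\geq N_0$. Then $\OC(n)\cong T^{\bs}(n)\operatorname{-mod}$ as highest weight categories, with matching labels.
\end{Cor}

\subsection{$p$-Kazhdan-Lusztig polynomials}

Let $\Bbbk$ be algebraically closed of characteristic $p>0$. We recall what we need from \cite[\S\S 7.4, 8.1, 8.2]{EL}. Take integers $m_1,\ldots,m_\ell>N$. They define a parabolic subgroup $W_J$ of the affine symmetric group on $m_1+\cdots+m_\ell$ letters. Each multipartition $\la$ of size $\leq N$ determines an orbit $O_\la$ of the affine symmetric group, and a coset $\alpha(\la)$ for the stabilizer of that orbit. For cosets $\alpha,\beta$ with longest elements $w,y$ put
$$P^{p,J}_{\beta,\alpha}(1)=\sum_{u\in W_J}(-1)^{\ell(u)}P^p_{y,wu}(1),$$
where $P^p$ denotes the $p$-Kazhdan-Lusztig polynomials in the conventions of \cite[\S 8.1]{EL}. Let $\la^*$ be obtained from $\la$ by transposing the components and reversing their order.

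For every $e\geq2$, Elias and Losev construct from singular Soergel bimodules a categorification over $\Bbbk[[z_0,\ldots,z_{\ell-1}]]$, in degrees $\leq N$, with multicharge $(-m_\ell,\ldots,-m_1)$. They show that in its specialization to $\Bbbk$,
\begin{equation}\label{eq:pKL}
[\Delta(\la):L(\mu)]=
\begin{cases}
P^{p,J}_{\alpha(\mu^*),\alpha(\la^*)}(1)&\text{if }O_{\la^*}=O_{\mu^*},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Their construction assumes some announced results of Elias and Williamson on diagrammatic singular Soergel bimodules, which are listed in \cite[\S 1.3]{EL}. The next corollary inherits this assumption. Nothing earlier in this paper depends on it.

\begin{Cor}\label{Cor:pKL}
Let $\bs$ and $n$ be arbitrary. Let $M$ be a sufficiently large multiple of $e$, and put $m_j=M-s_{\ell-j}$.
\begin{enumerate}
\item If $e\geq3$, then \eqref{eq:pKL} gives the multiplicities in degree $n$ for every categorification of $\Fock$ over $\Bbbk$ with $N\geq N_0$. In particular, it gives all decomposition numbers of $T^{\bs}(n)$, whether or not $p$ divides $e$.
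\item If $e=2$, then \eqref{eq:pKL} gives the multiplicities in degree $n$ for the specialization to $\Bbbk$ of every categorification over $\Bbbk[[z_0,\ldots,z_{\ell-1}]]$ with $N\geq N_0$.
\end{enumerate}
\end{Cor}

\begin{proof}
The multicharge $(-m_\ell,\ldots,-m_1)$ equals $(s_0-M,\ldots,s_{\ell-1}-M)$. It defines the same residues and the same order as $\bs$. Take $M$ so large that all $m_j>N_0$. Then Theorem \ref{Thm:main} applies to the given categorification and the Soergel theoretic one.
\end{proof}

\end{document}
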